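\documentclass[12pt,a4paper,leqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,hmargin={3cm,3cm},vmargin={3cm,4cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\wt}{wt}
\newcommand{\comp}{\mathcal C}
\newcommand{\Vac}{\mathcal V}
\newcommand{\Max}{\mathrm{max}}
\newcommand{\Sec}{\mathrm{sec}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title[The second largest vacant component]{The second largest vacant
component left by a random walk on a locally tree-like expander}
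\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the set of vertices that a simple random walk on a $d$-regular
expander with $n$ vertices has not visited by time $un$. Assuming that balls
of radius $c\log n$ contain at most one cycle, \v Cern\'y, Teixeira and
Windisch proved that this vacant set has a phase transition at an explicit
level $u_\star$. For $u<u_\star$ they bounded its second largest component by
$o(n)$ and conjectured the bound $O(\log n)$. We prove this conjecture, and
we need the assumption only for balls of a large constant radius. Under the
original assumption we also find, for every positive $u\ne u_\star$, the
asymptotic law of the largest non-giant component. Its size is
$(\ln n-\frac52\ln\ln n)/I(u)+O(1)$ in probability, with an explicit $I(u)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the vacant set of a simple random walk on a large regular
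expander, that is, the set of vertices still unvisited after a time
proportional to the size of the graph. \v Cern\'y, Teixeira and Windisch
\cite{CTW11} located the phase transition of this set on locally tree-like
expanders. Our subject is the size of its non-giant components.

We show that these components are logarithmically small throughout the
supercritical phase, as conjectured in \cite{CTW11}, under a local assumption
much weaker than the one made there. We then determine the size of the
largest of them up to bounded fluctuations, on both sides of the transition.

\medskip

To state the results, let $G=(V,\mathcal E)$ be a connected graph with $n$
vertices. The assumptions of \cite{CTW11} involve constants $d\ge3$,
$\alpha_1\in(0,1)$ and $\alpha_2>0$:
\begin{gather}
\tag{A0}\label{A0}\text{$G$ is $d$-regular,}\\
\tag{A1}\label{A1}\text{no ball of radius $\alpha_1\log_{d-1}n$ contains
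more than one cycle,}\\
\tag{A2}\label{A2}\text{the spectral gap of the simple random walk on $G$
exceeds $\alpha_2$.}
\end{gather}
In our first theorem \eqref{A1} is replaced by the following condition, in
which $R$ does not grow with $n$:
\begin{equation}
\tag{A1$_R$}\label{AR}\text{no ball of radius $R$ contains more than one
cycle.}
\end{equation}

Under the law $P$, run a simple random walk with jump rate one from a uniform
vertex. Let $\Vac^u$ be the set of vertices it misses during $[0,un]$. We
write $\comp^u_\Max$ and $\comp^u_\Sec$ for the two largest components of
$\Vac^u$, and $\comp^u_x$ for the component of $x$, which is empty if
$x\notin\Vac^u$. Set
\[
p_u=\exp\Big\{-\frac{u(d-2)^2}{d(d-1)}\Big\},\qquad
u_\star=\frac{d(d-1)\ln(d-1)}{(d-2)^2},
\]
so that $m_u:=(d-1)p_u>1$ exactly when $u<u_\star$. For random interlacements
on the $d$-regular tree $\mathbb T_d$, the vacant cluster of the root is a
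branching process \cite{Tei09a}. It is infinite with probability
\[
\theta(u)=p_u^{d/(d-2)}\big(1-(1-p_u+p_u\xi)^d\big),
\]
where $\xi$ is the least solution of $\xi=(1-p_u+p_u\xi)^{d-1}$ in $[0,1]$.

Under \eqref{A0}--\eqref{A2}, Theorems 1.1--1.3 of \cite{CTW11} state that,
with high probability, $|\comp^u_\Max|=O(\ln n)$ if $u>u_\star$, while
$|\comp^u_\Max|\ge cn$ and $|\comp^u_\Sec|=o(n)$ if $u<u_\star$. The
conjecture stated after these theorems is that $o(n)$ can be replaced by
$O(\ln n)$.

\begin{theorem}[supercritical phase]\label{t:super}
Fix $d\ge3$, $\alpha_2>0$, $u\in(0,u_\star)$ and $\varepsilon>0$. There are
$R<\infty$, $c>0$, and for every $\sigma>0$ a constant $C<\infty$, such that
on every graph satisfying \eqref{A0}, \eqref{AR} and \eqref{A2},
\begin{gather}
\label{e:tail}
P\big[|\comp^u_x|\ge k,\ \comp^u_x\ne\comp^u_\Max\big]\le
C(e^{-ck}+n^{-\sigma})\quad\text{for all }x\in V,\ k\ge1,\\
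\label{e:sec}
P\big[|\comp^u_\Sec|\ge c^{-1}(\sigma+1)\ln n\big]\le Cn^{-\sigma},\\
\label{e:giant}
P\big[\,\big||\comp^u_\Max|-\theta(u)n\big|>\varepsilon n\big]\le
Cn^{-\sigma}.
\end{gather}
\end{theorem}

For the second theorem let $M^u=|\comp^u_\Sec|$ if $u<u_\star$, and
$M^u=|\comp^u_\Max|$ if $u>u_\star$. Put $b=(1-p_u)p_u^{1/(d-2)}$ and
\[
I(u)=-\ln\Big(\frac{(d-1)^{d-1}}{(d-2)^{d-2}}\,p_u(1-p_u)^{d-2}\Big),\qquad
a(u)=\frac{d\sqrt{d-1}\;b^2}{\sqrt{2\pi}\,(d-2)^{5/2}(1-e^{-I(u)})}.
\]
Note that $I(u)>0$ unless $u=u_\star$.

\begin{theorem}[largest non-giant component]\label{t:law}
Assume \eqref{A0}--\eqref{A2}, and fix $u>0$ with $u\ne u_\star$. Then
\[
\lim_{n\to\infty}\ \sup_{k\ge1}\Big|P[M^u<k]-
\exp\big\{-a(u)\,n\,k^{-5/2}e^{-I(u)k}\big\}\Big|=0 .
\]
In particular, $M^u-(\ln n-\frac52\ln\ln n)/I(u)$ is tight.
\end{theorem}

Unlike Theorem~\ref{t:super}, this result does not extend to all expanders
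whose girth tends to infinity.

\begin{proposition}\label{p:example}
Let $d=6$ and $u,K>0$. There is a sequence of graphs satisfying \eqref{A0}
and \eqref{A2} for some $\alpha_2>0$, with girth at least $c\ln\ln n$, on
which $P[|\comp^u_\Sec|\ge K\ln n]\to1$.
\end{proposition}

We next describe the related literature. For the \emph{random} $d$-regular
graph, the conjecture was proved by Cooper and Frieze \cite{CF13}. They also
found the size of the giant component, and the number of tree components of
each size up to a small multiple of $\ln n$. Their proof, like the analysis
of the critical window in \cite{CT13}, uses that the vacant graph is then
uniformly distributed given its degrees. This has no counterpart on a fixed
graph, such as those of Lubotzky, Phillips and Sarnak \cite{LPS88}, and there
we know of no bound in the literature better than $o(n)$.

For Bernoulli percolation on regular expanders, Diskin and Krivelevich
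\cite{DK24} proved a logarithmic bound when all sets of polylogarithmic size
are sparse. Krivelevich, Lubetzky and Sudakov \cite{KLS20} constructed
expanders of any prescribed girth on which the second component has
polynomial size. In Theorem~\ref{t:super}, by contrast, $R$ is chosen after
$\alpha_2$. The corresponding question for level sets of the Gaussian free
field is studied in \cite{Cer21,CK21,GP26}. The form of Theorem~\ref{t:law}
goes back to Erd\H os and R\'enyi \cite{ER60}.

\medskip

We turn to the ideas of the proofs. The main obstacle is that the vacant set
lacks the finite energy property: a walk which crosses a tree-like region
cannot be diverted by a local change. Moreover, under \eqref{AR} a component
of size $\ln n$ may contain a positive density of cycles, so it cannot be
compared with a branching process.

We first replace the walk by a Poisson cloud of killed walks, the finitary
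interlacement of Bowen \cite{Bow19}. For components of size
$k\le n/\ln^5n$ this costs a factor $e^{o(k)}$. In the cloud, one kind of
visit can be removed locally, namely a \emph{spur} $z\to v\to z$. Given the
rest of the configuration, spurs behave like Bernoulli percolation. We deduce
that, except with probability $e^{-ck}$, a component of size $k$ has in
conditional mean at most $\delta k$ spurs whose removal attaches a large set
to it. On the other hand, expansion provides order $k$ places where the
component comes close to a long vacant path. At such a place we cut the
trajectories that are in the way, cover the resulting gap by an excursion of
one new trajectory, and retract this excursion spur by spur. One of these
spurs attaches a large set. The two bounds are compatible only if components
of size $k$ are exponentially unlikely.

Playing two bounds on pivotals against each other under an exponential weight
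is the strategy of Hermon and Hutchcroft \cite{HH21} for Bernoulli
percolation on nonamenable graphs. Our upper bound combines a two-round
exposure, related to that of \cite[Section~2]{DERST26}, with an entropy bound
for explorations as in \cite{DM23}. Rerouting of trajectories was used as a
substitute for finite energy in \cite{Tei09b,MS23}.

Components larger than $n/\ln^5n$ are merged by sprinkling, following
\cite{ABS04} and the construction with segments and bridges in \cite{CTW11}.
Here the exponential bound guarantees that every such component contains a
large piece of the configuration before sprinkling. Theorem~\ref{t:law} then
follows by computing the factorial moments of the number of components of
logarithmic size.

\begin{remark}
We prove nothing about $u=u_\star$. We also do not determine the smallest
radius in \eqref{AR} for which Theorem~\ref{t:law} holds.
\end{remark}

Section~\ref{s:not} fixes the notation, and Section~\ref{s:cloud} compares
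the walk with the cloud. Section~\ref{s:gap}, the core of the paper, excludes
components of intermediate size. Theorem~\ref{t:super} is proved in
Section~\ref{s:uniq}, and Theorem~\ref{t:law} and
Proposition~\ref{p:example} in Section~\ref{s:log}.

\section{Notation}\label{s:not}

\subsection{Basic notation}
Assumptions \eqref{A0} and \eqref{A2} are always in force. Positive constants
$c,C$ may change from line to line. They depend on $d$, $\alpha_2$ and a
compact interval in which $u$ varies. Further dependence is shown by
subscripts or announced. We assume that $n$ is large in terms of all chosen
constants, and $o(1)$ is uniform in the graph and the sets considered. We
write $n^{-\omega(1)}$ for a quantity that decays faster than every power
of $n$.

We denote balls and neighbourhoods by $B(x,r)$ and $B(A,r)$, the outer vertex
boundary of $A$ by $\partial A$, and we put $\bar A=A\cup\partial A$. Sets
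are identified with the subgraphs they induce. Norms and scalar products are
those of $\ell^2(V)$ with counting measure. By Cheeger's inequality,
\begin{equation}\label{e:exp}
|\partial A|\ge c|A|\qquad\text{if }|A|\le n/2 .
\end{equation}
A vertex lies in at most $(ed)^k=e^{(\Lambda-1)k}$ connected sets of size
$k$, where $\Lambda=2+\ln d$. We use the scales
\[
\ell=\lceil\ln^2n\rceil,\qquad \kappa=\ln^{-3}n,\qquad k_*=n/\ln^5n .
\]

\begin{lemma}\label{l:cycles}
Assume \eqref{AR} with $R\ge8\varrho+8$, and let $A$ be connected with
$|A|\ge R$. Then $B(y,\varrho)$ is a tree for all but $C_\varrho|A|/R$
vertices $y\in B(A,\varrho)$.
\end{lemma}

\begin{proof}
If $B(y,\varrho)$ is not a tree, it contains a cycle of length at most
$2\varrho+1$, and this cycle lies in $B(a,2\varrho)$ for some $a\in A$. By
\eqref{AR}, distinct cycles of this length are at distance at least $R$. The
balls $B(a,R/4)$ attached to distinct cycles are thus disjoint, and each
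contains at least $R/4$ vertices of $A$. Each cycle accounts for at most
$C_\varrho$ vertices $y$.
\end{proof}

\subsection{Lazy and killed walks}
From now on $X$ is the lazy walk in discrete time, with kernel
$p(x,y)=\frac12 1_{x=y}+\frac1{2d}1_{x\sim y}$. It starts from $x$ under
$P_x$ and from a uniform vertex under $P$. The set $\Vac^u$ has the law of
\[
\Vac=V\setminus\{X_0,\dots,X_N\},
\]
where $N$ is an independent Poisson variable with mean $2un$. Since
$|N-2un|\le n^{2/3}$ except with probability $n^{-\omega(1)}$, we condition
on $N$ and treat it as deterministic. We write $\comp_x$ for the component of
$x$ in $\Vac$, and $\tilde H_B=\min\{t\ge1:X_t\in B\}$.

The non-trivial eigenvalues of $p$ lie in $[0,1-\alpha_2/2]$. Hence
\begin{equation}\label{e:mix}
|p^t(x,y)-1/n|\le e^{-\alpha_2t/2},\qquad\text{and}\qquad
|np^t(x,y)-1|\le n^{-10}\ \text{ for }t\ge\ell .
\end{equation}
For a path $w=(w_0,\dots,w_t)$ let $|w|=t$, $p(w)=\prod_ip(w_{i-1},w_i)$ and
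$\hat p(w)=(1-\kappa)^{|w|}p(w)$. The \emph{killed walk} stops with
probability $\kappa$ before each step, so from $w_0$ it equals $w$ with
probability $\kappa\hat p(w)$. Its Green function
$g=\sum_{t\ge0}(1-\kappa)^tp^t$ satisfies, for every $W\subset V$,
\begin{equation}\label{e:green}
g(x,y)\le Ce^{-\alpha_2\dist(x,y)/2}+\frac1{\kappa n},\qquad
\|1_W\,g\,1_W\|\le\frac{|W|}{\kappa n}+\frac2{\alpha_2}.
\end{equation}
These bounds follow from \eqref{e:mix} and the spectral decomposition, and
they hold for any killing probability in place of $\kappa$.

Let $h_B(z)$ be the probability that the killed walk from $z$ visits $B$. For
$z\in B$ let $\es_B(z)\ge\kappa$ be the probability that it does not return
to $B$, and set $\es_B=0$ off $B$. Put $\capa(B)=\sum_z\es_B(z)$. As usual,
$h_B=g\es_B$, and $h_B$ attains the minimum in
\[
\capa(B)=\min\big\{\langle h,(\mathrm{Id}-(1-\kappa)p)h\rangle:
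h=1\text{ on }B\big\}.
\]
Let $p_B$ be the restriction of $p$ to $B^c$, let $\rho_B$ be its largest
eigenvalue, and let $f_B\ge0$ be a corresponding eigenvector, extended by
zero, with $\|f_B\|^2=n$. The next lemma is in the spirit of \cite{AB93}.

\begin{lemma}\label{l:eig}
If $1\le|B|\le\kappa n/4$, then
\begin{gather*}
n(1-\rho_B)=\capa(B)\Big(1+O\Big(\kappa+\frac{|B|}{\kappa n}\Big)\Big),
\qquad \|f_B-1\|^2\le C|B|,\\
P[B\subset\Vac]=\big(1+O(|B|/n)\big)\rho_B^N .
\end{gather*}
\end{lemma}

\begin{proof}
Since $\sum_zh_B(z)=\capa(B)/\kappa$, the test function $1-h_B$ gives
\[
1-\rho_B\le\frac{\capa(B)}{n-2\capa(B)/\kappa}\le\frac{2|B|}n .
\]
Let $\bar f$ be the average of $f_B$. By \eqref{A2},
\[
n(1-\bar f^2)=\|f_B-\bar f\|^2\le 2n(1-\rho_B)/\alpha_2\le C|B|,
\]
which implies the second claim. The test function $h=1-f_B/\bar f$ gives
$\capa(B)\le\bar f^{-2}n(1-\rho_B)(1+2\kappa/\alpha_2)$ and completes the
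first. Finally, $P[B\subset\Vac]=n^{-1}\langle1,p_B^N1\rangle$ lies between
$\bar f^2\rho_B^N$ and $\rho_B^N$.
\end{proof}

On $\mathbb T_d$, the walk hits a given vertex at distance $i$ with
probability $(d-1)^{-i}$. A subtree $T$ has $(d-2)|T|+2$ boundary edges, and
each contributes $\frac{d-2}{2d(d-1)}$ to its capacity for the lazy walk.
Consequently, for all $L$ and $\delta>0$ there is $\varrho$ with the
following property. If $B(y,\varrho)$ is a tree, then for all $z\in B(y,L)$
and all non-empty connected $T\subset B(y,L)$,
\begin{equation}\label{e:tree}
g(y,z)\ge\tfrac12(d-1)^{-\dist(y,z)},\qquad
\big|e^{-2u\capa(T)}p_u^{-|T|-2/(d-2)}-1\big|\le\delta .
\end{equation}
Indeed, the killed walk reaches distance $\varrho$ from $y$ with probability
$1-o(1)$, and by \eqref{e:green} it is then unlikely to return to $B(y,L)$.

\subsection{The Poisson cloud}
Under $\PP$, let $\omega$ be a Poisson process of finite paths with intensity
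\[
\nu(w)=2u\kappa^2\hat p(w).
\]
Thus the paths with a marked visit to a given vertex $z$ have as intensity
$2u$ times the law of two independent killed walks from $z$, one of them
reversed. In particular, the mean number of visits to $z$ is $2u$. For
$B\subset V$, restrict each path that visits $B$ to the stretch between its
first and last visit. These stretches form a Poisson process with intensity
\begin{equation}\label{e:pass}
2u\es_B(w_0)\,\hat p(w)\es_B(w_{|w|}),
\end{equation}
of total mass $2u\capa(B)$. A vertex is \emph{vacant} for $\omega$ if no path
visits it, and \emph{occupied} otherwise. Under $\PP$, the symbol
$\comp_x=\comp_x(\omega)$ denotes the vacant component of $x$.

\section{Comparison with the Poisson cloud}\label{s:cloud}

In this section $u=N/(2n)$. We show that, on the exponential scale, a given
component is no more likely for the walk than for the cloud.

\begin{proposition}\label{p:comp}
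Uniformly over connected sets $A\ni x$ with $|A|=k\le k_*$,
\[
P[\comp_x=A]\le e^{o(1)k}\,\PP[\comp_x=A]+2e^{-\Lambda k}.
\]
\end{proposition}

We begin with a bound on the number $\mathcal N_B$ of times $t\le N$ with
$X_t\in B$.

\begin{lemma}\label{l:visits}
If $1\le|B|\le n/2$, then $P[\mathcal N_B\ge j]\le e^{C|B|-cj}$ for all
$j\ge0$.
\end{lemma}

\begin{proof}
Let $g'$ be the Green function with killing probability $\kappa'=|B|/n$. We
sum over visit times $t_1<\dots<t_i\le N$ and insert the factor
$(1-\kappa')^{t_i-N}\ge1$. By \eqref{e:green},
\[
E\binom{\mathcal N_B}{i}\le\frac{(1-\kappa')^{-N}}{\kappa'n}
\big\langle1_B,(1_Bg'1_B)^{i-1}1_B\big\rangle\le e^{C|B|}C^i .
\]
Hence $E[(1+c)^{\mathcal N_B}]\le e^{C|B|}$, and Markov's inequality applies.
\end{proof}

The following decomposition will be used again in Section~\ref{s:log}. Let
$s=\lceil\kappa^{-1}\sqrt{\ln\ln n}\rceil$, and suppose that the walk visits
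$B$ by time $N$. A \emph{gap} is a stretch between consecutive visits to $B$.
Remove the gaps of duration greater than $3s$, and the stretches before the
first and after the last visit. What remains is a list $w^1,\dots,w^J$ of
paths, which we call \emph{passages}. Let $w^j$ run from $z_j\in B$ to
$z_j'\in B$, and let $t_0,\dots,t_J$ be the durations of the removed
stretches. By reversibility, a given outcome has probability
\begin{equation}\label{e:outcome}
\frac1nP_{z_1}[\tilde H_B>t_0]\,P_{z_J'}[\tilde H_B>t_J]
\prod_{j=1}^Jp(w^j)\prod_{j=1}^{J-1}P_{z'_j}[\tilde H_B=t_j,X_{t_j}=z_{j+1}].
\end{equation}
Put $e(z)=P_z[\tilde H_B>s]$ and $q_z(v)=P_z[\tilde H_B>s,X_s=v]$. For
$t>3s$,
\begin{equation}\label{e:kernel}
P_z[\tilde H_B=t,X_t=z']=\langle q_z,p_B^{t-2s}q_{z'}\rangle,\qquad
P_z[\tilde H_B>t]=\langle q_z,p_B^{t-s}1\rangle .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
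Take $B=\bar A$ and $\rho=\rho_B$. On $\{\comp_x=A\}$ the walk visits $B$,
and the event is determined by the list of passages. By
Lemma~\ref{l:visits}, $\mathcal N_B\le C_1k$ except with probability
$e^{-\Lambda k}$.

Call a gap \emph{medium} if its duration is in $(\ell,3s]$. By \eqref{e:mix},
each gap is medium with conditional probability at most
$6s|B|/n\le1/\ln n$. So more than $j$ of the first $C_1k$ gaps are medium
with probability at most $2^{C_1k}(\ln n)^{-j}$. We take $j=Ck/\ln\ln n$.
Outside an event of probability $2e^{-\Lambda k}$ we then have
\begin{equation}\label{e:goodlist}
J\le C_1k,\qquad
\tau:=\sum_j|w^j|\le C_1k\ell+\frac{Cks}{\ln\ln n}=\frac{o(1)k}\kappa .
\end{equation}

Fix a list satisfying \eqref{e:goodlist}. As $\kappa s\to\infty$, we have
$e(z)\le(1+o(1))\es_B(z)$. Applying \eqref{e:mix} to the first and the last
$\ell$ steps gives $p_B^t(v,v')\le(1+o(1))\rho^{t-2\ell}/n$ for $t\ge2\ell$.
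The two quantities in \eqref{e:kernel} are therefore at most
\[
(1+o(1))\es_B(z)\es_B(z')\rho^{t-3s}/n\qquad\text{and}\qquad
(1+o(1))\es_B(z)\rho^{t-3s}.
\]
For $t\le3s$, the bound on $P_z[\tilde H_B>t]$ holds with an extra factor
$1/\kappa$, because $\es_B(z)\ge\kappa$.

The durations $t_0,\dots,t_J$ are determined by the starting times of the
passages. The number of choices, weighted by these extra factors, is at most
\[
\sum_{i=0}^2\binom2i\Big(\frac{3s+1}\kappa\Big)^i\binom{N+1}{J-i}
\le\frac{(N+1)^J}{J!}\Big(1+\frac{(3s+1)J}{\kappa N}\Big)^2
= e^{o(1)k}\frac{N^J}{J!}.
\]
Moreover $\sum_j(t_j-3s)=N-\tau-3s(J+1)=(1-o(1))N$. By Lemma~\ref{l:eig}, the
powers of $\rho$ multiply to $\exp\{-2u\capa(B)+o(1)k\}$. Finally,
$\prod_jp(w^j)=e^{o(1)k}\prod_j\hat p(w^j)$ by \eqref{e:goodlist}. Summing
\eqref{e:outcome}, we find that the list has probability at most
\[
e^{o(1)k}\cdot\frac{e^{-2u\capa(B)}}{J!}\prod_{j=1}^J
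2u\es_B(z_j)\hat p(w^j)\es_B(z'_j).
\]
The factor after $e^{o(1)k}$ is the probability that the Poisson process
\eqref{e:pass}, put in uniformly random order, equals the list. It remains to
sum over the lists that avoid $A$ and cover $\partial A$.
\end{proof}

\section{Absence of components of intermediate size}\label{s:gap}

The aim of this section is the following estimate.

\begin{proposition}\label{p:gap}
Let $0<u_0<u_1<u_\star$. There are $R$, $c$ and $C$ such that under
\eqref{AR}, whenever $N/(2n)\in[u_0,u_1]$,
\[
P[|\comp_x|=k]\le Ce^{-ck}\qquad\text{for all }x\in V,\ 1\le k\le k_* .
\]
\end{proposition}

We work with the cloud at a level $u\in[u_0,u_1]$. A vertex $v$ is a
\emph{spur} of $\omega$ if it is visited exactly once, this visit is the
middle of a piece $(z,v,z)$ of a path, and $z$ is visited at most $d+1$ times
in total. Let $S_L$ be the number of spurs $v$ such that declaring $v$ vacant
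adds at least $L$ vertices to $\comp_x$. We bound $S_L$ from above in
Section~\ref{ss:few}, and from below in Sections~\ref{ss:doors}
and~\ref{ss:surgery}.

\subsection{Pivotal spurs are rare}\label{ss:few}
The upper bound rests on a fact about independent percolation which uses
nothing about the graph except its degree.

\begin{lemma}\label{l:bern}
Let the vertices be open independently, with probabilities
$a_v\in\{0,1\}\cup[\eta,1-\eta]$, where $\eta>0$. Call $v$ \emph{flexible} if
$0<a_v<1$. Let $\comp$ be the open cluster of $x$, and let $S'_L$ be the
number of closed flexible vertices whose opening adds at least $L$ vertices
to $\comp$. For every $\delta\in(0,1)$ there is $L=L(d,\eta,\delta)$ such
that
\[
E[S'_L;|\comp|=k]\le\delta k\,P[|\comp|=k]+dk\,e^{-k/(4L)}
\qquad\text{for all }k\ge1 .
\]
\end{lemma}

\begin{proof}
We may condition on $x$ being open. For $v\in\partial A$, let $f(A,v)$ be the
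probability that $v$ and the open vertices joined to it outside $\bar A$
number at least $L$. Then $E[S'_L\mid\comp=A]$ is the sum of $f(A,v)$ over
the flexible $v\in\partial A$.

Let a flexible vertex be \emph{early} with probability $a_v-\epsilon$,
\emph{late} with probability $\epsilon$, and closed otherwise. Vertices with
$a_v=1$ are early. Open means early or late. Define $f'(A,v)$ like $f(A,v)$,
using only early vertices. The event in question can be decided by querying
at most $dL$ vertices, and each query contributes at most $C_\eta\epsilon^2$
to the relative entropy between the two laws of the answers. By Pinsker's
inequality, $|f-f'|\le C_\eta\epsilon\sqrt L$. We choose
$\epsilon=c_\eta\delta/\sqrt L\le\eta/2$ so that $|f-f'|\le\delta/(4d)$.

Explore $\comp$ as follows. Initially $A$ consists of $x$ and the clusters of
early vertices adjacent to it. At each step take an untested flexible
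$v\in\partial A$ and test whether it is late. If it is, add to $A$ the vertex
$v$ and the early clusters adjacent to it. At any time, only vertices of
$\bar A$ have been examined, and untested vertices of $\partial A$ are known
only not to be early. At the end $A=\comp$, and all flexible vertices of
$\partial\comp$ have been tested.

Call a test \emph{promising} if $f'(A,v)\ge\delta/(4d)$ when it is made.
Given the past, a promising test adds at least $L$ vertices with probability
at least $\epsilon\delta/(4d)$. Since $f'(A,v)$ decreases as $A$ grows, a
vertex $v\in\partial\comp$ whose test was not promising has
$f(\comp,v)\le\delta/(2d)$. Suppose that $|\comp|=k$ and
$E[S'_L\mid\comp]>\delta k$. Then there were at least $\delta k/2$ promising
tests, and at most $k/L$ of them added $L$ or more vertices. For large $L$ we
have $\epsilon\delta^2/(8d)\ge2/L$, so by Chernoff's bound this has
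probability at most $e^{-k/(4L)}$. As $S'_L\le dk$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:spurs}
For every $\delta\in(0,1)$ there is $L=L(d,\delta)$ such that
\[
\EE[S_L;|\comp_x|=k]\le\delta k\,\PP[|\comp_x|=k]+4d^2k\,e^{-k/(4L)}
\qquad\text{for all }k\ge1 .
\]
\end{lemma}

\begin{proof}
Partition the directed edges into at most $4d$ classes, each consisting of
vertex-disjoint edges, and fix a class $\mathcal M$. Reduce every path of
$\omega$ by replacing all pieces $(z,v,z)$ with $(z,v)\in\mathcal M$ by
$(z)$. A path is uniquely described by its reduction and by the number of
pieces inserted at each visit of the reduction to such a vertex $z$. Each
insertion multiplies $\nu$ by $\beta=((1-\kappa)/(2d))^2$. Given the reduced
paths, the numbers of insertions are therefore independent and geometric,
and each equals zero with probability $1-\beta$.

Let $j_z$ be the number of visits of the reduced paths to $z$. The vertices
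$v$ with $(z,v)\in\mathcal M$ that lie on no reduced path are conditionally
independent, and vacant with probabilities $(1-\beta)^{j_z}$. The states of
all other vertices are determined. Condition also on the states of those $v$
for which $j_z>d+1$. We are now in the setting of Lemma~\ref{l:bern}, with
$\eta$ depending only on $d$. Every spur with $(z,v)\in\mathcal M$ is closed
and flexible. Apply that lemma with $\delta/(4d)$, and sum over the classes.
\end{proof}

\subsection{Existence of doors}\label{ss:doors}
We now identify the places where the configuration will be modified. The
definition involves two positive integers $D$ and $L'$.

\begin{definition}\label{d:door}
A \emph{door} of a non-empty connected set $A$ consists of a set
$\Pi\subset A^c$ with $|\Pi|\le D$, a vertex $y\in\Pi$, and neighbours
$y'\in\Pi$ and $y''\notin\Pi$ of $y$, subject to two conditions. In these, a
\emph{ray} is a self-avoiding path in $(A\cup\Pi)^c$ that starts at $y''$ and
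has $L'$ vertices.
\begin{enumerate}
\item[(i)] The set $\Pi\setminus\{y'\}$ is connected and adjacent to $A$, and
$y'$ has a neighbour outside $A\cup\Pi\cup\{y''\}$.
\item[(ii)] For every ray $\gamma$ and every
$z\in\partial\Pi\setminus(A\cup\{y''\})$, the killed walk from $z$ avoids
$A\cup\Pi\cup\gamma$ with probability at least $1/D$.
\end{enumerate}
The door is \emph{usable} if some ray is vacant and the paths of $\omega$
visit $\bar\Pi$ at most $D$ times in total. We write $\mathcal D$ for the
number of usable doors of $\comp_x$.
\end{definition}

It is essential that $D$ does not depend on $L'$ in the next statement.

\begin{proposition}\label{p:doors}
There is $D$ such that for every $L'$ there is $R$ with the following
property. Assume \eqref{AR}, and let $A\ni x$ be connected, with
$|A|=k\in[R,3k_*]$ and $\PP[\comp_x=A]\ge e^{-\Lambda k}$. Then
$\EE[\mathcal D\mid\comp_x=A]\ge k/D$.
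\end{proposition}

\begin{proof}
We choose large constants $r_1$, $r_2$ and $D$, in this order and
independently of $L'$. After $L'$ is given we choose
$\varrho>r_1+r_2+L'+2$, and then $R$. Constants $c,C$ depend on none of
these. Put $U=B(A,r_1)$ and $W=B(U,\varrho)$. For large $n$ we have
$|W|\le\kappa n$, so \eqref{e:exp} and \eqref{e:green} give
\begin{equation}\label{e:UW}
|U|\ge(1+c)^{r_1}k,\qquad\|1_Wg1_W\|\le C .
\end{equation}

\emph{Step 1: construction of the doors.}
Let $Q=\{z:h_A(z)\le1/4\}$. If $Z\subset Q^c$ and $|Z|\le\kappa n$, then
$|Z|/16\le\|1_Zg1_A\|^2\le Ck$ by \eqref{e:green}. Since $k=o(\kappa n)$, it
follows that $|Q^c|\le Ck$.

Consider the directed edges $(v,z)$ in $A^c$ such that $v$ is joined to $Q$
by a path in $A^c$ of length at most $r_1$. Let $T(v,z)$ be the set of
vertices reached from $z$ in at most $r_2$ steps inside
$(A\cup\{v\})^c$. Call $(v,z)$ an \emph{outlet} if $T(v,z)$ meets $Q$.
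Otherwise call it a \emph{pocket} if $T(v,z)$ is a whole component of
$(A\cup\{v\})^c$, and a \emph{trap} if it is not.

Traps are rare. For each trap $(v,z)$ choose a self-avoiding path in $T(v,z)$
that starts at $z$ and has $\lfloor r_2/4\rfloor$ vertices. It lies in $Q^c$.
Let $r_2\ge2r_1$, and suppose that the paths of two traps $(v,z)$ and
$(v',z')$ meet, with $\dist(v,v')>r_1$. If the second path contains $v$, we
can go from $z'$ to $v$ and on to $Q$, which makes $(v',z')$ an outlet. If it
does not, we can go from $z$ along the two paths to $z'$, then to $v'$ and on
to $Q$, which makes $(v,z)$ an outlet. Both cases are impossible. So each
vertex lies on at most $d^{r_1+2}$ chosen paths, and there are at most
$Ckd^{r_1}/r_2$ traps.

Let $U^*$ be the set of $y\in U$ such that $B(y,2)\subset Q$, no trap $(v,z)$
has $v\in B(y,r_1)$, and $B(y,\varrho)$ is a tree. The first condition
excludes at most $Ck$ vertices. The second excludes at most $k$ if $r_2$ is
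large. By Lemma~\ref{l:cycles}, the third excludes at most $k$ if $R$ is
large. Hence $|U^*|\ge|U|/2$ if $r_1$ is large.

For $y\in U^*$, take a shortest path from $y$ to $A$ and delete its last
vertex. Choose two neighbours $y',y''$ of $y$ off this path, and let $\pi$ be
the path with $y'$ added. Let $\Pi_y$ be the union of $\pi$ and the sets
$T(v,z)$ over the pockets with $v\in\pi$, $z\notin\pi$. Then
$\Pi_y\subset B(y,r_1+r_2+1)$. All edges leaving $\pi$ from $y$ or $y'$ are
outlets, because $B(y,2)\subset Q$. This gives condition (i).

To check (ii), let $z\in\partial\Pi_y\setminus(A\cup\{y''\})$. Then $(v,z)$
is an outlet for some $v\in\pi$. The branch of the tree $B(y,\varrho)$ behind
this edge is disjoint from $\Pi_y\cup\gamma$. With probability at least
$(4d)^{-r_2}$, the killed walk from $z$ reaches $Q$ inside this branch and
off $A$. From there it hits $A$ with probability at most $1/4$. It hits $v$
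before reaching distance $\varrho$ from $y$ with probability at most
$1/(d-1)\le1/2$. By \eqref{e:green}, it returns from that distance to
$\Pi_y\cup\gamma$ with probability at most $1/8$ if $\varrho$ is large. Thus
$(\Pi_y,y,y',y'')$ is a door once $D$ is large in terms of $r_1$ and $r_2$.

\emph{Step 2: the effect of the conditioning.}
Call a path of $\omega$ \emph{tied} if it visits $\bar A$, and \emph{free}
otherwise. The event $\{\comp_x=A\}$ depends only on the tied paths, and the
free paths are independent of these. For $\psi:V\to[0,1]$ supported in $W$,
let $\Psi$ be the sum of $\psi$ over all visits of all tied paths. We claim
that
\begin{equation}\label{e:tied}
\EE[\Psi\mid\comp_x=A]\le C\big(k+\sqrt k\,\|\psi\|\big).
\end{equation}
To see this, use Campbell's formula, mark a visit to $\bar A$, and apply
$e^{\lambda a+\lambda a'}\le\frac12(e^{2\lambda a}+e^{2\lambda a'})$ to the
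two halves of the path. Let $\zeta$ be the killed walk, and let $M_\psi$
denote multiplication by $\psi$. For a small constant $\lambda>0$,
\begin{align*}
\ln\EE[e^{\lambda\Psi}]
&\le2u\sum_{z\in\bar A}E_z\Big[\prod_t\big(1+4\lambda\psi(\zeta_t)\big)-1\Big]\\
&\le2u\sum_{j\ge1}(4\lambda)^j\big\langle1_{\bar A},(gM_\psi)^{j-1}g\psi
\big\rangle\le C\sqrt k\,\|\psi\|,
\end{align*}
by \eqref{e:UW}. Jensen's inequality gives
$\lambda\EE[\Psi\mid\comp_x=A]\le\ln\EE[e^{\lambda\Psi}]+\Lambda k$, which
proves \eqref{e:tied}.

\emph{Step 3: vacant rays.}
Let $O$ be the union of $\bar A$ and the ranges of the tied paths. For
$y\in U^*$, consider the $(d-1)^{L'-1}$ self-avoiding paths with $L'$
vertices that start at $y''$ and avoid $y$. Let $\Phi(y)$ be the fraction of
them that meet $O$. The others are rays. Put $\phi=1_Wg1_U$, so that
$\|\phi\|^2\le C|U|$. By \eqref{e:tree},
\[
\sum_{y\in U^*}\Phi(y)\le2d\sum_{z\in O}\phi(z).
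\]
Let $\chi=\sqrt{|U|/k}$ and $\psi=\min(1,\phi/\chi)$. Then
$\phi\le\chi\psi+\phi^2/\chi$ and $\|\psi\|\le C\sqrt k$. Since
$\sum_{z\in O}\psi(z)\le|\bar A|+\Psi$, the bound \eqref{e:tied} gives
\[
\EE\Big[\sum_{y\in U^*}\Phi(y)\Bigm|\comp_x=A\Big]\le C\sqrt{k|U|}\le|U|/8
\]
if $r_1$ is large. In conditional mean, at least $|U|/4$ vertices $y\in U^*$
therefore have $\Phi(y)\le1/2$.

Fix the tied paths and such a $y$. Complete the free paths to a full cloud by
adding independent paths, and let $Z$ count the rays that avoid $O$ and are
vacant for this cloud. These rays are also vacant for $\omega$. Two rays with
$j$ common vertices form a tree with $2L'-j$ vertices, and there are at most
$(d-1)^{2L'-j}$ such pairs. By \eqref{e:tree},
\[
E[Z]\ge c\,m_u^{L'},\qquad
E[Z^2]\le C\sum_{j\ge1}m_u^{2L'-j}\le Cm_u^{2L'},
\]
where we used $m_u\ge m_{u_1}>1$. So $Z>0$ with probability at least $c$. In
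conditional mean, at least $ck$ of our doors thus have a vacant ray.

\emph{Step 4: few visits.}
Let $W'=B(U,r_1+r_2+2)$. By \eqref{e:tied} with $\psi=1_{W'}$ for the tied
paths, and a first moment bound for the free ones, the conditional mean
number of visits to $W'$ is at most $C|W'|$. Hence, in conditional mean, at
most $C_{r_1,r_2}k/D$ of the sets $\bar\Pi_y$ are visited more than $D$
times. For large $D$ we have $ck-C_{r_1,r_2}k/D\ge k/D$.
\end{proof}

\subsection{From doors to spurs}\label{ss:surgery}
A usable door can be turned into a pivotal spur at a cost that does not
depend on the length of the rays.

\begin{proposition}\label{p:surgery}
For every $D$ there is $C_D$ with the following property. Let $L\ge1$ and
$L'=DL$, and let $F\ge0$ satisfy $F(k)\le2F(k+j)$ for all $k$ and
$0\le j\le L'$. Then
\[
\EE\big[F(|\comp_x|)\,\mathcal D\big]\le C_D\,\EE\big[F(|\comp_x|)\,S_L\big].
\]
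\end{proposition}

\begin{proof}
Fix a connected set $A\ni x$ and a door of $A$. Let $\mathcal H$ be the event
that $A\cup\Pi$ and some ray are vacant, and that all of
$\partial A\setminus\Pi$ is occupied.

\emph{Step 1: clearing the door.} We show that
\begin{equation}\label{e:clear}
\PP[\comp_x=A,\text{ the door is usable}]\le C_D\,\PP[\mathcal H].
\end{equation}
Let $\omega^0$ consist of the paths that avoid $\Pi$, and $\omega^1$ of the
others. These are independent. On the event on the left, delete from the
paths of $\omega^1$ all visits to $\Pi$. This leaves at most $D$
\emph{arcs}. Call an end of an arc \emph{loose} if it was next to a deleted
visit. Every arc has a loose end. Loose ends are occupied, so they lie in
$\partial\Pi\setminus(A\cup\{y''\})$. For an arc $a$ let $\wt(a)=\hat p(a)$
if both ends are loose, and $\wt(a)=\kappa\hat p(a)$ otherwise. The
probability of a given value of $\omega^1$ is at most
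\[
\prod_{w\in\omega^1}\nu(w)\le C_D\prod_a\wt(a).
\]
As there are at most $D$ visits to $\bar\Pi$, each family of arcs arises from
at most $C_D$ values of $\omega^1$.

Let $\gamma$ be the first vacant ray in some fixed order. It is determined by
$\omega^0$ and the arcs. Attach an independent killed walk to each loose end.
By (ii), \eqref{e:green} and Markov's inequality, there is $D'=C_D$ such that
each of these walks, with probability at least $1/(2D)$, avoids
$A\cup\Pi\cup\gamma$ and visits $\partial\Pi$ at most $D'$ times. We keep
only such outcomes. The $\nu$-weight of an extended arc equals $2u\wt(a)$
times the probability of the attached walks.

Let $w_1,\dots,w_j$ be the extended arcs. They avoid $\Pi$ and visit
$\partial\Pi$. Together with $\omega^0$ they form a configuration in the
event $\mathcal H'$ that $\mathcal H$ holds and $\partial\Pi$ is visited at
most $D''=D+2DD'$ times. Since loose ends are visits to $\partial\Pi$, each
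tuple $(w_1,\dots,w_j)$ arises in at most $C_D$ ways. The left-hand side of
\eqref{e:clear} is therefore at most
\[
C_D\sum_{j\le D}\ \sum_{w_1,\dots,w_j}\nu(w_1)\cdots\nu(w_j)\,
\PP\Big[\omega^0+\sum_{i\le j}\delta_{w_i}\in\mathcal H'\Big],
\]
where the $w_i$ range over paths that avoid $\Pi$ and visit $\partial\Pi$. By
the multivariate Mecke formula, the inner sum is at most
$(D'')^j\,\PP[\omega^0\in\mathcal H]$. Finally,
$\PP[\omega^0\in\mathcal H]=e^{2u\capa(\Pi)}\PP[\mathcal H]$. This proves
\eqref{e:clear}.

\emph{Step 2: covering the door by one path.}
Fix an enumeration $v_1=y'$, $v_2=y,\dots,v_m$ of $\Pi$ in which each $v_i$,
$i\ge2$, is attached to an earlier neighbour. Let $\Gamma_i$ be the
depth-first tour, from $y'$ to $y'$, of the resulting tree on
$\{v_1,\dots,v_i\}$. It visits each vertex at most $d+1$ times. For $i\ge2$
it visits the leaf $v_i$ once, in a piece $(z,v_i,z)$.

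Let $\omega\in\mathcal H$, with first vacant ray $\gamma$. Let $\zeta,\zeta'$
be independent killed walks from $y'$. By (i) and (ii), with probability at
least $(4dD)^{-2}$ both avoid $A\cup\Pi\cup\gamma$ after time $0$. We keep
only such outcomes. Let $w^{(i)}$ be the concatenation of the reversal of
$\zeta$, the tour $\Gamma_i$, and $\zeta'$. Then $\nu(w^{(i)})$ is at least
$c_D$ times the probability of $(\zeta,\zeta')$.

Put $\omega_i=\omega+\delta_{w^{(i)}}$. The vacant sets of $\omega_{i-1}$ and
$\omega_i$ differ only by the vertex $v_i$, which is a spur of $\omega_i$. In
$\omega_m$ all of $\Pi$ is occupied, so $\comp_x(\omega_m)=A$. In $\omega_1$
the set $\Pi\setminus\{y'\}$ joins $A$ to $\gamma$, so
$|\comp_x(\omega_1)|\ge|A|+DL$. Hence there is a largest $i\ge2$ with
$|\comp_x(\omega_{i-1})|-|\comp_x(\omega_i)|\ge L$. For this $i$, the spur
$v_i$ is counted by $S_L(\omega_i)$. Also
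$|A|\le|\comp_x(\omega_i)|\le|A|+DL$, so that
$F(|A|)\le2F(|\comp_x(\omega_i)|)$.

We now sum over $A$ and its doors. Given $\omega$, the path $w=w^{(i)}$ and
the spur $v=v_i$, there are at most $C_D$ possibilities for
$(\Pi,y,y',y'')$, because $\Pi$ is connected and contains $v$. Each
possibility determines $A$, as the component of $x$ among the vacant vertices
of $\omega$ outside $\Pi$. It also determines $\zeta$ and $\zeta'$. Let
$S_L(\omega,w)$ count the spurs in $S_L(\omega)$ that lie on $w$. We obtain
\[
\sum_{A,\ \text{doors}}F(|A|)\,\PP[\mathcal H]\le
C_D\sum_w\nu(w)\,\EE\big[F(|\comp_x(\omega+\delta_w)|)\,
S_L(\omega+\delta_w,w)\big].
\]
A spur lies on exactly one path, so by the Mecke formula the last sum equals
$\EE[F(|\comp_x|)S_L]$. Together with \eqref{e:clear}, this proves the
proposition.
\end{proof}

\subsection{Proof of Proposition~\ref{p:gap}}
Take $D$ from Proposition~\ref{p:doors}, and $C_D\ge1$ from
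Proposition~\ref{p:surgery}. Apply Lemma~\ref{l:spurs} with
$\delta=1/(2DC_D)$ to obtain $L$. Then take $R$ from
Proposition~\ref{p:doors} with $L'=DL$. Put $a_k=\PP[|\comp_x|=k]$,
$t=1/(8DL)$, and
\[
F(k)=\exp\{t\min(k,2k_*-k)\},\qquad\Sigma=\sum_{k=1}^nkF(k)a_k .
\]
This $F$ satisfies the hypothesis of Proposition~\ref{p:surgery}. The sets
$A$ of size $k$ with $\PP[\comp_x=A]<e^{-\Lambda k}$ contribute at most
$e^{-k}$ to $a_k$. Also $F(k)\le e^{-tk/3}$ for $k>3k_*$. Hence
Proposition~\ref{p:doors} gives
\[
\EE[F(|\comp_x|)\mathcal D]\ge\frac1D\sum_{R\le k\le3k_*}kF(k)(a_k-e^{-k})
\ge\frac\Sigma D-C_{R,t}.
\]
By Proposition~\ref{p:surgery} and Lemma~\ref{l:spurs}, the left-hand side is
at most $\Sigma/(2D)+C_{D,L}$. So $\Sigma$ is bounded uniformly in $G$, $x$
and $u\in[u_0,u_1]$. It follows that $a_k\le Ce^{-tk}$ for $k\le k_*$.
Summing the bound of Proposition~\ref{p:comp} over $A$ gives
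$P[|\comp_x|=k]\le e^{o(1)k}a_k+2e^{-k}$, which completes the proof. \qed

\section{Uniqueness and size of the giant component}\label{s:uniq}

Fix $u\in(0,u_\star)$ and $N$ with $|N-2un|\le n^{2/3}$. Assume \eqref{AR},
with $R$ at least as large as Proposition~\ref{p:gap} requires for $u_0=u/2$
and $u_1=(u+2u_\star)/3$. Call a component \emph{big} if it has more than
$k_*$ vertices.

\begin{proposition}\label{p:uniq}
With probability $1-n^{-\omega(1)}$, the set $\Vac$ has at most one big
component.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.}
Let $\bar\ell=\lceil\sqrt n\rceil$ and $j=\lfloor(u_\star-u)\sqrt n\rfloor$.
Define integers $m$ and $0\le N_0<\bar\ell$ by
$N=N_0+(m-j)\bar\ell+j\ell$. Then $m\le C\sqrt n$ and $j/m\ge c$. Let
$x_0,\dots,x_m$ be independent uniform vertices. Given these, sample the
following independently: a reversed walk $Y^0$ of $N_0$ steps ending at
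$x_0$, and for $1\le i\le m$ two bridges $Y^i$ and $Z^i$ from $x_{i-1}$ to
$x_i$, of $\bar\ell$ and $\ell$ steps respectively. Let $\tilde\Vac$ be the
set missed by all these paths.

Let $\mathcal I$ be an independent uniform subset of $\{1,\dots,m\}$ of size
$j$. The path $X'$ follows $Y^0$ and then goes through $x_1,\dots,x_m$, using
$Z^i$ if $i\in\mathcal I$ and $Y^i$ otherwise. By \eqref{e:mix}, the law of
$(X_0,\dots,X_N)$ is at most twice that of $X'$. It thus suffices to treat
the vacant set $\Vac'\supset\tilde\Vac$ of $X'$.

\emph{Step 2: big components persist.}
Continue $X'$ from $x_m$ back to $x_0$ along the reversals of the unused
bridges. The resulting path has vacant set $\tilde\Vac$, and it has
$\tilde N=(u+u_\star+o(1))n\le2u_1n$ steps. By \eqref{e:mix}, its law given
$\mathcal I$ has density at most $2n^m\le e^{C\sqrt n\ln n}$ with respect to
that of the stationary walk. Proposition~\ref{p:gap} therefore shows that,
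with probability $1-n^{-\omega(1)}$, at no time between $N$ and $\tilde N$
does its vacant set have a component of size in $[n^{2/3},k_*]$.

Deleting one vertex from a big component leaves a component with at least
$(k_*-1)/d\ge n^{2/3}$ vertices. On the event just described, this component
is again big. So every big component of $\Vac'$ contains a big component of
$\tilde\Vac$.

\emph{Step 3: sprinkling.}
Let $r=\lceil C\ln\ln n\rceil$ be such that $|B(S,r)|>2n/3$ whenever
$|S|>k_*$, which is possible by \eqref{e:exp}. Put
$q=\lceil\ln n/\sqrt{\ln\ln n}\rceil$. For a connected set $\pi$ with at most
$2r+1$ vertices, let $\mathcal I(\pi)$ be the set of $i\ge1$ for which $Y^i$
meets $\pi$. Each $i$ belongs to it with probability at most $Cr/\sqrt n$.
The $Y^i$ with $i$ of a given parity are independent. Hence
$|\mathcal I(\pi)|>2q$ has probability at most
$2(Cr)^q/q!=n^{-\omega(1)}$. There are $n^{1+o(1)}$ such sets $\pi$, so we
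may assume that $|\mathcal I(\pi)|\le2q$ for all of them.

Condition on all the paths $Y^i$ and $Z^i$, and let $S,S'$ be big components
of $\tilde\Vac$. For each of the at least $n/3$ vertices
$v\in B(S,r)\cap B(S',r)$ there is a set $\pi\subset B(v,r)$ as above that
meets both $S$ and $S'$. We can choose $n^{1-o(1)}$ disjoint ones. At most
$n^{1/2+o(1)}$ of these meet $Y^0$ or some $Z^i$, and we discard them. Each
$Y^i$ meets at most $\bar\ell+1$ of the rest. We can therefore select
$n^{1/2-o(1)}$ of them whose sets $\mathcal I(\pi)$ are disjoint.

If $\mathcal I\supset\mathcal I(\pi)$ for a selected $\pi$, then $S$ and $S'$
are connected in $\Vac'$. The set $\mathcal I$ is a Bernoulli$(j/m)$ subset
conditioned on an event of probability at least $1/(m+1)$. So this fails with
probability at most
\[
(m+1)\big(1-(j/m)^{2q}\big)^{n^{1/2-o(1)}}\le\exp\{-n^{1/2-o(1)}\}.
\]
There are at most $\ln^{10}n$ pairs $S,S'$. A union bound and Step 2 finish
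the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:super}]
Small values of $n$ are covered by the choice of $C$.
Propositions~\ref{p:gap} and~\ref{p:uniq} give \eqref{e:tail}. Summing
\eqref{e:tail} over $x$, with $\sigma+1$ in place of $\sigma$, gives
\eqref{e:sec}.

For \eqref{e:giant}, let $Z=|\{x:|\comp_x|>\ln^2n\}|$. By the same
propositions, with probability $1-n^{-\omega(1)}$ the size of the largest
component differs from $Z$ by at most $\ln^2n$. Changing the state of one
vertex changes $Z$ by at most $d\ln^2n+1$. By \eqref{e:mix}, any two walks
can be coupled to agree from time $\ell$ on, except with probability
$n^{-10}$. The martingale $E[Z\mid X_0,\dots,X_t]$ thus has increments at
most $C\ln^4n$. By Azuma's inequality, $|Z-E[Z]|\le n^{2/3}$ with probability
$1-n^{-\omega(1)}$.

It remains to estimate $E[Z]$. Choose $k_0$ so large that, by
Proposition~\ref{p:gap}, $P[k_0<|\comp_x|\le\ln^2n]\le\varepsilon/8$ for all
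$x$. Consider site percolation on $\mathbb T_d$ in which the root is open
with probability $p_u^{d/(d-2)}$ and the other vertices with probability
$p_u$. We also require that the cluster of the root has more than $k_0$
vertices with probability at most $\theta(u)+\varepsilon/8$. In this model a
subtree $T$ containing the root is open with probability
$p_u^{|T|+2/(d-2)}$. By inclusion--exclusion, $P[|\comp_x|>k_0]$ is a linear
combination of the probabilities $P[T\subset\Vac]$ for connected
$T\subset B(x,k_0)$ containing $x$. By Lemma~\ref{l:eig} and \eqref{e:tree},
it is within $\varepsilon/4$ of $\theta(u)$ if $B(x,\varrho)$ is a tree and
$\varrho$ is large. After increasing $R$, Lemma~\ref{l:cycles} with $A=V$
shows that this applies to all but $\varepsilon n/8$ vertices $x$. Hence
$|E[Z]-\theta(u)n|\le\varepsilon n/2$.
\end{proof}

\section{Components of logarithmic size}\label{s:log}

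In this section $u>0$ is arbitrary and $|N-2un|\le n^{2/3}$. We consider sets
$A$ with $|A|\le K\ln n$, and constants may depend on $K$. Let
$r=\lceil(\ln\ln n)^2\rceil$. Call $y\in\partial A$ \emph{clean} if deleting
one edge between $y$ and $A$ splits off from $B(A,r+1)$ a tree that contains
$y$ and is disjoint from $A$. This tree is then the complete $(d-1)$-ary tree
of depth $r$, and its leaves are at distance $r+1$ from $A$.

The probabilities we need are polynomially small, so they must be computed
with a small relative error. The next lemma does this without using
\eqref{A1}.

\begin{lemma}\label{l:exact}
Uniformly over sets $A$ with $|A|\le K\ln n$ and non-empty sets $Y$ of clean
vertices,
\[
P[A\subset\Vac,\ Y\cap\Vac=\varnothing]\le(1+o(1))\,b^{|Y|}.
\]
If $Y=\partial A$, the left-hand side equals $(1+o(1))\,b^{|Y|}$.
\end{lemma}

\begin{proof}
We use the decomposition of Section~\ref{s:cloud} with $B=A\cup Y$ and
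$\rho=\rho_B$. A walk from $y\in Y$ moves as on $\mathbb T_d$ until it hits
$A$ or a leaf of the tree of $y$, which takes a time of mean $O(r)$. By
\eqref{e:mix} and \eqref{e:green}, from a leaf it reaches $B$ within $3s$
steps, or before being killed, with probability $O(\ln^{-10}n)$.
Consequently, with $\approx$ denoting equality up to $o(1/\ln n)$,
\begin{equation}\label{e:clean}
\begin{gathered}
e(y)\approx\es_B(y)\approx\frac{d-2}{2d},\qquad
P_y[\tilde H_B\le3s,X_{\tilde H_B}=y]\approx\frac{d+1}{2d},\\
P_y[\tilde H_B\le3s,X_{\tilde H_B}\in Y\setminus\{y\}]\approx0 .
\end{gathered}
\end{equation}
By Lemma~\ref{l:eig}, we have $\rho^N\ge n^{-C}$ and
\begin{equation}\label{e:rhoN}
\rho^N=(1+o(1))e^{-2u\capa(B)}\le(1+o(1))e^{-u|Y|(d-2)/d}.
\end{equation}
If $Y=\partial A$, this is an asymptotic equality, since $A$ then contributes
only $\kappa|A|=o(1)$ to $\capa(B)$.

By \eqref{e:mix}, $\|q_y\|^2\le2/n$. Lemma~\ref{l:eig} then gives
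$\langle q_y,f_B\rangle=e(y)+O(n^{-1/3})$. By interlacing, the eigenvalues of
$p_B$ other than $\rho$ lie in $[0,1-\alpha_2/2]$, so they contribute
$n^{-\omega(1)}$ to \eqref{e:kernel}. For $y,y'\in Y$ and $3s<t\le N$, the
two quantities in \eqref{e:kernel} are therefore
\[
(1+O(n^{-1/3}))\,e(y)e(y')\rho^t/n\qquad\text{and}\qquad
(1+O(n^{-1/3}))\,e(y)\rho^t .
\]
For $t\le3s$ we have $P_y[\tilde H_B>t]\le Ce(y)\rho^t$.

For a passage $w$ that avoids $A$, put
$\mu(w)=\frac Nn\,e(w_0)p(w)e(w_{|w|})$. Consider a list of $J$ such passages
with at most $\ln^2n$ visits to $Y$ in total. There are $(1+o(1))N^J/J!$
choices of $t_0,\dots,t_J$, and only a fraction $o(1)$ of them has
$t_0\le3s$ or $t_J\le3s$. By \eqref{e:outcome}, the list has probability
\begin{equation}\label{e:list}
(1+o(1))\,\frac{\rho^N}{J!}\prod_{j=1}^J\mu(w^j).
\end{equation}
Lists with more than $\ln^2n$ visits have total probability $n^{-\omega(1)}$,
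by Lemma~\ref{l:visits}. The sum of \eqref{e:list} over them is also
$n^{-\omega(1)}$. Indeed, if $\mathcal N(w)$ is the number of visits of $w$
to $Y$, then $\sum_w\mu(w)(1+c)^{\mathcal N(w)}\le C|Y|$ by \eqref{e:clean}.
The probability in the lemma thus equals
$(1+o(1))\rho^N\Sigma+O(n^{-\omega(1)})$, where $\Sigma$ is the sum of
$\prod_j\mu(w^j)/J!$ over all lists that cover $Y$.

For $S\subset Y$, let $\mu_S$ be the $\mu$-mass of the passages whose range
meets $Y$ exactly in $S$. By \eqref{e:clean},
\[
\mu_{\{y\}}\approx2u\Big(\frac{d-2}{2d}\Big)^2\frac{2d}{d-1}=-\ln p_u,
\qquad\sum_{|S|\ge2}C^{|S|}\mu_S=|Y|\cdot o(1/\ln n)=o(1)
\]
for every fixed $C$. The passages that meet $Y$ only in $y$ contribute to
$\Sigma$ a factor $e^{\mu_{\{y\}}}-1$ if no other passage covers $y$.
Otherwise they contribute $e^{\mu_{\{y\}}}\le C(e^{\mu_{\{y\}}}-1)$. Hence
\[
1\le\frac{\Sigma}{\prod_{y\in Y}(e^{\mu_{\{y\}}}-1)}
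\le\exp\Big\{\sum_{|S|\ge2}C^{|S|}\mu_S\Big\},
\]
and so $\Sigma=(1+o(1))(1/p_u-1)^{|Y|}$. The lemma follows from
\eqref{e:rhoN}, because $e^{-u(d-2)/d}(1/p_u-1)=b$ and $b^{|Y|}\ge n^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:law}]
Constants may now also depend on $\alpha_1$ and on the integer $j$ below. We
use two consequences of \eqref{A0} and \eqref{A1} from \cite{CTW11}. By
Lemma 5.5 there, a connected set $T$ with $|T|\le K\ln n$ spans at most
$|T|+C_K$ edges. By Lemma 6.1 there, $B(x,R/2)$ is a tree for all but $o(n)$
vertices $x$, where $R=\lfloor\alpha_1\log_{d-1}n\rfloor$.

Fix $K>2/I(u)$ so large that, with probability tending to one, the number of
components larger than $K\ln n$ is one if $u<u_\star$ and zero if
$u>u_\star$. This is possible by Theorem~\ref{t:super} and
\cite[Theorem 1.1]{CTW11}.

Fix $j\ge1$. Let $A_1,\dots,A_j$ be disjoint, mutually non-adjacent connected
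sets of size at most $K\ln n$, with union $A$. Form a spanning forest of
$B(A,r+1)$ from spanning trees of the $A_i$ and, for every other vertex, one
edge leading closer to $A$. Call the remaining edges of $B(A,r+1)$
\emph{extra}. Their number is bounded by a constant. Otherwise, take a large
constant number $J$ of them and join their endpoints to $A$ along the forest.
This gives a set $T$ with at most $2jK\ln n$ vertices, at most $j$
components, and at least $|T|+J-j$ edges, contrary to the first fact above.

Counting the edges at $A$ shows that $|\partial A|\ge(d-2)|A|+2j-C$. A vertex
of $\partial A$ is clean unless an extra edge touches its subtree in the
forest, so all but $C$ of them are clean. By Lemma~\ref{l:exact},
\begin{equation}\label{e:tuple}
P[A_1,\dots,A_j\text{ are components of }\Vac]\le
C\prod_{i=1}^jb^{(d-2)|A_i|+2}.
\end{equation}
If there are no extra edges, the left-hand side equals $1+o(1)$ times the
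product.

The number of subtrees of $\mathbb T_d$ with $k$ vertices that contain the
root is
\[
t_k=\frac{d}{(d-2)k+2}\binom{(d-1)k}{k-1}\sim
\frac{d\sqrt{d-1}}{\sqrt{2\pi}\,(d-2)^{5/2}}\,k^{-3/2}
\Big(\frac{(d-1)^{d-1}}{(d-2)^{d-2}}\Big)^k .
\]
By lifting spanning trees to the universal cover, $G$ has at most $nt_k/k$
connected sets of size $k$. In a uniformly chosen subtree, the branches at
the root are, given their sizes, conditioned critical Galton--Watson trees
with binomial offspring. Such a tree with at most $k$ vertices has height at
least $h$ with probability at most $Ce^{-ch^2/k}$ \cite{ADJ13}. So, uniformly
in $k\le K\ln n$, a fraction $1-o(1)$ of the subtrees has height at most
$R/4$. By the second fact above, $(1-o(1))nt_k/k$ connected sets of size $k$
have no extra edges. Moreover, at most $n^{o(1)}t_k$ connected sets of size
$k$ come within distance $2r+3$ of a given $A_i$. Hence, among the $j$-tuples
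of connected sets of given sizes, a fraction $1-o(1)$ consists of separated
sets with no extra edges.

Put
\[
\lambda_n(k)=n\sum_{i\ge k}\frac{t_i}i\,b^{(d-2)i+2},
\]
so that $\lambda_n(k)/n\sim a(u)k^{-5/2}e^{-I(u)k}$ as $k\to\infty$. Suppose
that $\lambda_n(k_n)\to\lambda\in(0,\infty)$ along some sequence of graphs.
By \eqref{e:tuple}, the count above, and $\lambda_n(K\ln n)\to0$, the $j$-th
factorial moment of the number of components with size in $[k_n,K\ln n]$
tends to $\lambda^j$. This number is thus asymptotically Poisson, and
$P[M^u<k_n]\to e^{-\lambda}$. The ratio $\lambda_n(k)/\lambda_n(k+1)$ is
bounded, so monotonicity in $k$ extends this conclusion to
$\lambda\in\{0,\infty\}$. The theorem follows by passing to subsequences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:example}]
The $6$-regular graphs of \cite{LPS88} are expanders of logarithmic girth,
and their sizes meet every interval $[m,Cm]$ with $m\ge1$. Take two of them:
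$G_0$ with $n_0$ vertices, and $H$ with between $2K\ln n_0$ and $2CK\ln n_0$
vertices. Fix a large constant $\Delta$. Let $j=\lfloor\delta\ln n_0\rfloor$,
with $\delta>0$ so small that $b^{2j}\ge n_0^{-1/4}$ and that $H$ has $j$
edges at mutual distance at least $\Delta$. Delete these edges, and take
$\lfloor\sqrt{n_0}\rfloor$ copies of the result. Delete from $G_0$ a set of
$j\lfloor\sqrt{n_0}\rfloor$ edges at mutual distance at least $c\ln n_0$. A
connected set $S$ touches at most $1+4|S|/\Delta$ deleted edges, and it is a
tree if it is small. So all these graphs are still expanders. Pair each
deleted edge $xx'$ of a copy with a deleted edge $yy'$ of $G_0$, and add the
edges $xy$ and $x'y'$. The resulting graph $G$ is $6$-regular, has
$n\sim n_0$ vertices, and has girth at least $c\ln\ln n$.

To check \eqref{A2}, let $S\subset V$ be a set with $\beta$ outgoing edges.
Passing to the complement if necessary, we may assume that $S$ contains at
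most half of $G_0$. Then $|S\cap G_0|\le C\beta$. A copy $H'$ with
$|H'\setminus S|\ge j$ contains at least $c|S\cap H'|$ outgoing edges. In any
other copy, at least $j\ge c|S\cap H'|$ of the new edges start in $S$, and
each of them is outgoing or ends in $S\cap G_0$. Hence $|S|\le C\beta$, and
Cheeger's inequality gives \eqref{A2}.

If $A$ is a copy or the union of two copies, all vertices of $\partial A$ are
clean. By Lemma~\ref{l:exact}, a given copy is a component of $\Vac$ with
probability $(1+o(1))b^{2j}$, and two given copies are both components with
probability $(1+o(1))b^{4j}$. Since $\sqrt{n_0}\,b^{2j}\to\infty$,
Chebyshev's inequality shows that with probability tending to one at least
two copies are components. Each has at least $K\ln n$ vertices.
\end{proof}

\begin{thebibliography}{DERST26}

\bibitem[ADJ13]{ADJ13}
L.~Addario-Berry, L.~Devroye, and S.~Janson, \emph{Sub-Gaussian tail bounds
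for the width and height of conditioned Galton--Watson trees}, Ann. Probab.
\textbf{41} (2013), 1072--1087.

\bibitem[AB93]{AB93}
D.~J. Aldous and M.~Brown, \emph{Inequalities for rare events in
time-reversible Markov chains. II}, Stochastic Process. Appl. \textbf{44}
(1993), 15--25.

\bibitem[ABS04]{ABS04}
N.~Alon, I.~Benjamini, and A.~Stacey, \emph{Percolation on finite graphs and
isoperimetric inequalities}, Ann. Probab. \textbf{32} (2004), 1727--1745.

\bibitem[Bow19]{Bow19}
L.~Bowen, \emph{Finitary random interlacements and the Gaboriau--Lyons
problem}, Geom. Funct. Anal. \textbf{29} (2019), 659--689.

\bibitem[Cer21]{Cer21}
J.~\v Cern\'y, \emph{Giant component for the supercritical level-set
percolation of the Gaussian free field on regular expander graphs},
arXiv:2105.13974.

\bibitem[CT13]{CT13}
J.~\v Cern\'y and A.~Teixeira, \emph{Critical window for the vacant set left
by random walk on random regular graphs}, Random Structures Algorithms
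\textbf{43} (2013), 313--337.

\bibitem[CTW11]{CTW11}
J.~\v Cern\'y, A.~Teixeira, and D.~Windisch, \emph{Giant vacant component
left by a random walk in a random $d$-regular graph}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{47} (2011), 929--968. Numbering as in
arXiv:1012.5117.

\bibitem[CK21]{CK21}
G.~Conchon-Kerjan, \emph{Anatomy of a Gaussian giant: supercritical
level-sets of the free field on random regular graphs}, arXiv:2102.10975.

\bibitem[CF13]{CF13}
C.~Cooper and A.~Frieze, \emph{Component structure of the vacant set induced
by a random walk on a random graph}, Random Structures Algorithms \textbf{42}
(2013), 135--158.

\bibitem[DM23]{DM23}
V.~Dewan and S.~Muirhead, \emph{Upper bounds on the one-arm exponent for
dependent percolation models}, Probab. Theory Related Fields \textbf{185}
(2023), 41--88.

\bibitem[DERST26]{DERST26}
S.~Diskin, P.~Easo, R.~R. Radhakrishnan, B.~Sudakov, and V.~Tassion,
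\emph{Supercritical sharpness of percolation}, arXiv:2603.03257.

\bibitem[DK24]{DK24}
S.~Diskin and M.~Krivelevich, \emph{Components, large and small, are as they
should be II: supercritical percolation on regular graphs of constant
degree}, arXiv:2408.04599.

\bibitem[ER60]{ER60}
P.~Erd\H os and A.~R\'enyi, \emph{On the evolution of random graphs}, Magyar
Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{5} (1960), 17--61.

\bibitem[GP26]{GP26}
S.~Goswami and D.~Pal, \emph{Supercritical level-set percolation on finite
graphs}, arXiv:2611.05299.

\bibitem[HH21]{HH21}
J.~Hermon and T.~Hutchcroft, \emph{Supercritical percolation on nonamenable
graphs: isoperimetry, analyticity, and exponential decay of the cluster size
distribution}, Invent. Math. \textbf{224} (2021), 445--486.

\bibitem[KLS20]{KLS20}
M.~Krivelevich, E.~Lubetzky, and B.~Sudakov, \emph{Asymptotics in percolation
on high-girth expanders}, Random Structures Algorithms \textbf{56} (2020),
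927--947.

\bibitem[LPS88]{LPS88}
A.~Lubotzky, R.~Phillips, and P.~Sarnak, \emph{Ramanujan graphs},
Combinatorica \textbf{8} (1988), 261--277.

\bibitem[MS23]{MS23}
Y.~Mu and A.~Sapozhnikov, \emph{Uniqueness of the infinite connected
component for the vacant set of random interlacements on amenable transient
graphs}, arXiv:2304.09186.

\bibitem[Tei09a]{Tei09a}
A.~Teixeira, \emph{Interlacement percolation on transient weighted graphs},
Electron. J. Probab. \textbf{14} (2009), paper no.~54.

\bibitem[Tei09b]{Tei09b}
A.~Teixeira, \emph{On the uniqueness of the infinite cluster of the vacant
set of random interlacements}, Ann. Appl. Probab. \textbf{19} (2009),
454--466.

\end{thebibliography}
\end{document}
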